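\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{thmmain}{Main Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tdef}[1]{\textbf{#1}}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\QQ}{\mathbf{Q}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\ww}{\mathsf{w}}
\newcommand{\hic}{\mathfrak{h}_{\mathrm{ic}}}
\newcommand{\Lip}{\mathsf{Lip}}
\newcommand{\HLsp}{\mathsf{HLsp}}
\newcommand{\Elem}{\mathsf{Elem}}
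\newcommand{\Dsp}{\mathcal{D}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\HLf}{\mathrm{HL}^{\mathrm{fw}}}
\newcommand{\HLb}{\mathrm{HL}^{\mathrm{bk}}}
\newcommand{\JV}{\mathcal{I}_{\mathrm{JV}}}
\newcommand{\Rate}{\mathcal{I}_\star}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\title{A short proof of the hydrodynamic large deviation principle for TASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Quastel and Tsai proved that the height function of the Totally Asymmetric Simple Exclusion Process (TASEP) satisfies a large deviation principle under hyperbolic scaling, with a rate function obtained by relaxing the Jensen--Varadhan entropy production.
We give a short proof of this theorem.
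Time reversal, a coupling, and the Harris inequality take the place of the analysis of Fredholm determinants.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s.intro}

On the hyperbolic scale, the density of the Totally Asymmetric Simple Exclusion Process (TASEP) follows the entropy solution of the inviscid Burgers equation \cite{Ros81,Rez91}.
Other weak solutions can be observed with exponentially small probability.
Jensen \cite{Jen00} and Varadhan \cite{Var04} proposed that the exponential cost of a weak solution is the positive part of its entropy production, and they proved the corresponding upper bound.
The matching lower bound was obtained only near special solutions, a class later enlarged by Vilensky \cite{Vil08}.
The same gap appears in the vanishing-viscosity problem \cite{BBMN10}.
Its source is that a weak solution of finite cost can be rough, and it is hard to approximate it by tame ones without raising the cost.

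Quastel and Tsai \cite{QT21} obtained a full Large Deviation Principle (LDP) by strengthening the upper bound.
Their rate function is the relaxation of the entropy production from an explicit class of weak solutions, the elementary solutions.
Most of their proof is devoted to the probability that the height is pinned near prescribed values at finitely many points.
They extract its rate from the Fredholm determinant of \cite{MQR21}, in a regime where terms of the expansion are exponentially larger than the sum and have to be cancelled exactly.

Here we prove the same theorem without estimating pinning probabilities for general initial conditions.
There are three ingredients.
First, for the wedge initial condition, time reversal shows that each profile has probability at most $e^{-t}$ at time $t$, with near equality for profiles above the typical one.
Large deviations from a wedge thus reduce to counting lattice paths.
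Second, a TASEP started from a maximum of wedges is dominated by the maximum of \emph{independent} TASEPs started from these wedges.
This bounds the probability that the height \emph{exceeds} prescribed values.
Third, one-sided estimates of this kind suffice on path space.
During a time step of length $\tau$, the cheapest way to stay above a target overshoots it by $O(\tau)$, and the overshoots of successive steps do not add up.
We use this observation in the upper bound, to construct elementary solutions, and again in the lower bound, to slow down the process only where it is about to fall below the target.

As a byproduct, we find that the rate function equals the entropy production at every weak solution whose slope has one-sided limits in space.
We do not decide whether the two agree at all weak solutions, and we neither use nor reprove the fixed-time LDP that serves as an intermediate result in \cite{QT21}.

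We end with the works closest to ours and the ideas we take from them.
The rate function, the elementary solutions, the cost of a wedge deviation, and the discretization of time are from \cite{QT21}.
Treating the wedges as independent appears there as a heuristic.
Lemma~\ref{l.indep}, an inequality in the spirit of \cite{BK85}, justifies the half of it that we need.
The decomposition into wedges is Sepp\"al\"ainen's \cite{Sep98,Sep99}, and one-point rates were computed in \cite{Sep98,Joh00}.
Comparison with the time-reversed process is a classical device, and it underlies the entropy calculations in \cite{Jen00,Var04}.
Das, Dauvergne, and Vir\'ag \cite{DDV24} derived an LDP for the directed landscape from one-point estimates, and LDPs of the same type hold for first and last passage metrics \cite{Ver24,Aga25}.
We do not use those theorems, but we borrow their idea of planting a network of paths and paying a convex one-point cost along it.
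Das and Tsai \cite{DT24} related such networks to non-entropic shocks.
Lemma~\ref{l.char} adapts the extreme backward characteristics of Dafermos \cite[Chapter~10]{Daf16}; see also \cite{CLM22}.
Testing the entropy production against a function of the height, as in Lemma~\ref{l.max}, follows \cite{DOW04}.

\subsection*{Outline}
Section~\ref{s.results} states the theorem, splits it into two propositions, and lists the standard facts we rely on.
Section~\ref{s.wedge} treats the wedge.
The two propositions are proven in Sections~\ref{s.upper} and \ref{s.lower}, and combined in Section~\ref{s.pfmain}.
Appendix~\ref{s.a} contains a routine compactness argument.

\section{Overview and results}\label{s.results}

\subsection{The height function and the Hopf--Lax space}
A \tdef{profile} is a function $\Z\to\R$ with increments $\pm1$, extended to $\R$ by linear interpolation.
Each site carries an independent Poisson clock of rate one.
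When the clock at $x$ rings, the TASEP height function $\hh$ is updated by
\begin{align}\label{e.rule}
	\hh(x)\longmapsto \max\{\hh(x-1),\hh(x+1)\}-1.
\end{align}
This lowers a local maximum by $2$ and otherwise does nothing.
The rule preserves order, commutes with adding constants, and never raises a height.
Hence ordered profiles stay ordered when they share clocks, and deleting rings can only raise the heights.
An event is \tdef{decreasing} if it is preserved by deleting rings.

Let $\ww$ be the TASEP started from the \tdef{wedge} $-|x|$, and let $\ww^{s,y}$ be the copy of $\ww$ driven by the clocks as seen from $(s,y)\in[0,\infty)\times\Z$.
Since $\hh(s,y+x)\geq\hh(s,y)-|x|$, we have
\begin{align}\label{e.envelope}
	\hh(s+t,y+x)\geq \hh(s,y)+\ww^{s,y}(t,x).
\end{align}
Set $\hh_N(t,x):=\frac1N\hh(Nt,Nx)$, and define $\ww_N$ likewise.

Fix $T>0$.
Let $\Lip$ be the space of $1$-Lipschitz functions on $\R$, with $\dist(f,g):=\sum_{n\geq1}2^{-n}\sup_{[-n,n]}|f-g|$.
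Let $\Dsp$ be the space of c\`adl\`ag paths $[0,T]\to\Lip$, with the metric $\sup_t\dist(f(t),g(t))$.
Its topology is generated by the seminorms $\norm{f}_r:=\sup_{[0,T]\times[-r,r]}|f|$.

The hydrodynamic equation is
\begin{align}\tag{HJ}\label{e.HJ}
	\partial_t h=-\tfrac12(1-u^2),\qquad u:=\partial_x h.
\end{align}
A \tdef{weak solution} is a Lipschitz function $h$ with $|u|\leq 1$ that satisfies \eqref{e.HJ} almost everywhere.
The linear solutions and their lower envelope are
\begin{align*}
	\ell_v(t,x):=vx-\tfrac12(1-v^2)t,
	\qquad
	p(t,x):=\min_{|v|\leq1}\ell_v(t,x)
	=\begin{cases}-\frac t2-\frac{x^2}{2t},&|x|<t,\\ -|x|,&|x|\geq t.\end{cases}
\end{align*}
The function $p$ is concave and superadditive.
The forward and backward \tdef{Hopf--Lax evolutions} of $g\in\Lip$ are
\begin{align*}
	\HLf_t g(x):=\max_{y\in\R}\{g(y)+p(t,x-y)\},
	\qquad
	\HLb_t g:=-\HLf_t(-g).
\end{align*}
The maximum is attained at some $y$ with $|y-x|\leq t$.
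The \tdef{Hopf--Lax space} $\HLsp$ consists of all $h\in\Dsp$ with
\begin{align}\label{e.HLc}
	\HLf_{t-s}h(s)\leq h(t)\leq h(s),\qquad 0\leq s<t\leq T.
\end{align}
Such an $h$ is $\frac12$-Lipschitz in time.
Every weak solution on $[0,T]$ belongs to $\HLsp$, as one sees by integrating $\partial_th\leq0$ and $\partial_th+w\,\partial_xh=\ell_u(1,w)\geq p(1,w)$ along almost every line of the corresponding direction.

\subsection{Entropy production}
The Bernoulli entropy and its flux are
\begin{align*}
	\eta(v):=\tfrac{1+v}2\log(1+v)+\tfrac{1-v}2\log(1-v),
	\qquad
	J(v):=\int_0^v w\,\eta'(w)\,\d w,
	\qquad v\in[-1,1].
\end{align*}
We have $\eta''(v)=1/(1-v^2)$, $\eta(\pm1)=\log2$, $\int_{-1}^1(\log 2-\eta)=1$, and $J(\pm1)=\pm\frac12$.
For a weak solution $h$ on a compact time interval, the \tdef{entropy production} $\mu_h=\partial_t\eta(u)-\partial_xJ(u)$ and the \tdef{Jensen--Varadhan functional} are given by
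\begin{align*}
	\langle\mu_h,\phi\rangle:=\iint\big(-\partial_t\phi\;\eta(u)+\partial_x\phi\;J(u)\big)\,\d t\,\d x,
	\qquad
	\JV(h):=\sup_\phi\,\langle\mu_h,\phi\rangle.
\end{align*}
The supremum is over \tdef{test functions}: compactly supported Lipschitz functions with values in $[0,1]$ that vanish at both ends of the time interval.
Smooth test functions give the same supremum, because the pairing is continuous in $W^{1,1}$.
In \cite{QT21} this quantity is written $\JV(\partial_xh)$.

A jump from slope $\alpha$ on the left to slope $\beta$ on the right produces entropy at the rate
\begin{align}\label{e.D}
\begin{split}
	D(\alpha,\beta)&:=J(\alpha)-J(\beta)-\tfrac{\alpha+\beta}2\big(\eta(\alpha)-\eta(\beta)\big)\\
	&\phantom{:}=\tfrac{\alpha-\beta}2\big(\eta(\alpha)+\eta(\beta)\big)-\int_\beta^\alpha\eta(v)\,\d v
	=\int_\beta^\alpha\tfrac12(\alpha-v)(v-\beta)\,\eta''(v)\,\d v.
\end{split}
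\end{align}
Both equalities are integrations by parts.
In particular, $D(\alpha,\beta)$ has the sign of $\alpha-\beta$.

\subsection{Elementary solutions}
For $t>0$, let $\calF_t:=\{\varphi\in\Lip: p(t)\leq\varphi\leq p(0)\}$.
The \tdef{cost} of $\varphi\in\calF_t$ is
\begin{align}\label{e.cost}
	c(\varphi):=\int_\R\big(\eta(\varphi')-\eta(\partial_xp(t))\big)\,\d x=t-S(\varphi),
	\qquad
	S(\varphi):=\int_\R\big(\log2-\eta(\varphi')\big)\,\d x.
\end{align}
The set $\calF_t$ is compact, and $c$ is lower semicontinuous because $\eta$ is convex.
Given $t$ and $g\in\Lip$, the \tdef{cap} with \tdef{apex} $y\in\R$ and \tdef{shape} $\varphi\in\calF_t$ is the function $F:=g(y)+\varphi(\cdot-y)$.
Its cost is $c(\varphi)$, and it is \tdef{free} if $\varphi=p(t)$.
Every cap lies below $g$, and $\HLf_tg$ is the pointwise maximum of the free caps.

\begin{defn}[{\cite[Section~2.5]{QT21}}]\label{d.elem}
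Let $g\in\Lip$ be piecewise quadratic, with finitely many pieces.
Let $X\subset\R$ be finite, and let $a:X\to\R$ satisfy $\HLf_tg\leq a\leq g$ on $X$.
Among finite families of caps $F_k=g(y_k)+\varphi_k(\cdot-y_k)$ with distinct apexes such that $\max_kF_k=a$ on $X$, take one of least total cost.
The associated \tdef{single-layer elementary solution} is
\begin{align}\label{e.elem}
	h(s,x):=\max\Big\{\HLf_sg(x),\ \max_k\big\{g(y_k)+\HLb_{t-s}\varphi_k(x-y_k)\big\}\Big\},\qquad s\in[0,t].
\end{align}
The set $\Elem$ of \tdef{elementary solutions} consists of the paths on $[0,T]$ obtained by joining finitely many such layers, each starting from the final value of the one before.
\end{defn}

\subsection{The main result}
Fix $\hic\in\Lip$ and set $\calK:=\{h\in\HLsp:h(0)=\hic\}$, which is compact by the Arzel\`a--Ascoli theorem.
Define the lower semicontinuous function
\begin{align*}
	\Rate(h):=\liminf_{\Elem\ni\tilde h\to h}\JV(\tilde h)\ \ \text{ for }h\in\calK,
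	\qquad
	\Rate(h):=+\infty\ \ \text{ for }h\in\Dsp\setminus\calK.
\end{align*}

\begin{thmmain}[Quastel--Tsai]
Start the TASEP from deterministic profiles with $\dist(\hh_N(0),\hic)\to0$.
For every closed $\calC\subset\Dsp$ and every open $\calO\subset\Dsp$,
\begin{align*}
	\limsup_{N\to\infty}\frac1N\log\P[\hh_N\in\calC]\leq-\inf_\calC\Rate,
	\qquad
	\liminf_{N\to\infty}\frac1N\log\P[\hh_N\in\calO]\geq-\inf_\calO\Rate.
\end{align*}
\end{thmmain}
\noindent
Should these events fail to be measurable, the proof gives the first bound for outer probability and the second for inner probability.

We will deduce the theorem from two local statements.
Call a weak solution \tdef{regulated} if, for almost every $t$, the slope $u(t,\cdot)$ has essential left and right limits $u_-(t,x)$ and $u_+(t,x)$ at every $x$.
Lemma~\ref{l.elem} will show that elementary solutions are regulated.

\begin{prop}[upper bound]\label{p.upper}
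For every $h\in\calK$,
\begin{align*}
	\inf_{\calO\ni h,\ \calO\text{ open}}\ \limsup_{N\to\infty}\frac1N\log\P[\hh_N\in\calO]\leq-\Rate(h).
\end{align*}
\end{prop}

\begin{prop}[lower bound]\label{p.lower}
Let $h$ be a regulated weak solution on $[0,T]$, and let $r,\theta>0$.
If $|\hh_N(0)-h(0)|\leq\theta$ on $[-r-T,r+T]$ for all large $N$, then
\begin{align*}
	\liminf_{N\to\infty}\frac1N\log\P\big[\norm{\hh_N-h}_r\leq3\theta\big]\geq-\JV(h).
\end{align*}
\end{prop}

The same two statements give the following corollary, which is shown in \cite{QT21} for $h\in\Elem$.

\begin{cor}\label{c.JV}
If $h$ is a regulated weak solution with $h(0)=\hic$, then $\Rate(h)=\JV(h)$.
\end{cor}

\subsection{Standard inputs}\label{s.inputs}
Call a sequence of events \tdef{negligible} if their probabilities decay faster than $e^{-MN}$ for every $M$.
We take the following facts from the literature.
\begin{enumerate}[leftmargin=30pt,label=(S\arabic*)]
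\item\label{S.hydro}
\emph{Hydrodynamic limit} \cite{Ros81,Rez91,Sep99}.
If $\hh_N(0)\to g$ in $\Lip$, then $\hh_N(t,x)\to\HLf_tg(x)$ in probability, for each $(t,x)$.
Since $\Lip$ is compact modulo constants, it follows that $\hh_N(t,x)-\HLf_t(\hh_N(0))(x)\to0$ in probability, uniformly over initial profiles.

\item\label{S.tail}
\emph{Lower tail.}
For $t,\e>0$ and $x\in\R$, the event $\{\ww_N(t,x)<p(t,x)-\e\}$ is negligible.
This is the lower-tail bound for exponential last passage times \cite[Theorem~1.6]{Joh00}; see Appendix~\ref{s.a} for the translation.
A proof that uses no exact formula can be found in \cite{Aga25}.

\item\label{S.entropy}
\emph{Entropy solutions} \cite[Chapters~6 and 11]{Daf16}.
For $g\in\Lip$, the function $h(t):=\HLf_tg$ is a weak solution, $\mu_h\leq0$, and $t\mapsto u(t)$ is continuous from $[0,\infty)$ to $L^1_{\mathrm{loc}}(\R)$.

\item\label{S.count}
\emph{Counting paths.}
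For $\varphi\in\calF_t$ and $M\geq t$, let $B_N(\varphi,M,\delta)$ be the set of scaled profiles $\frac1Nf(N\cdot)$ that equal $p(0)$ off $(-M,M)$ and stay within $\delta$ of $\varphi$.
As $\delta\to0$, both the $\limsup_N$ and the $\liminf_N$ of $\frac1N\log|B_N(\varphi,M,\delta)|$ tend to $S(\varphi)$.
This is Mogulskii's estimate for bridges: fix the heights on a fine grid and apply Stirling's formula between grid points.

\item\label{S.poisson}
\emph{Poisson clocks.}
Decreasing events are positively correlated (the Harris inequality \cite[Chapter~20]{LP17}).
Counting processes that have intensity one in a common filtration and no common jumps are independent Poisson processes (Watanabe's theorem \cite[Chapter~II]{Bre81}).
\end{enumerate}

The next lemma is a consequence of \ref{S.tail} and is proven in Appendix~\ref{s.a}.

\begin{lem}\label{l.tight}
If $\dist(\hh_N(0),\hic)\to0$, then for each $\delta>0$ the event that $\hh_N$ is farther than $\delta$ from $\calK$ is negligible.
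\end{lem}

\begin{rmk}\label{r.cover}
For random elements that concentrate near a compact set in this sense, local upper bounds at the points of that set imply the upper bound for every closed set $\calC$.
Indeed, finitely many neighborhoods cover the intersection of $\calC$ with the compact set, and the rest of $\calC$ lies at a positive distance from the compact set.
\end{rmk}

\section{The wedge: time reversal}\label{s.wedge}

\subsection{An identity and an upper bound}

\begin{lem}\label{l.reversal}
For every $t\geq 0$ and every profile $f$ that equals $-|x|$ for large $|x|$,
\begin{align*}
	\P[\ww(t)=f]=e^{-t}\,\P[\ww(t)\leq f].
\end{align*}
\end{lem}
\begin{proof}
The region between the wedge and $\ww(s)$ is a Young diagram $\lambda_s$, which grows by adding each addable box at rate one.
Let $\lambda$ be the diagram of $f$.
By \emph{erosion} we mean the chain that starts from $\lambda$ and removes each removable box at rate one.
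A diagram with $k$ addable boxes has $k-1$ removable ones.
A growth history from $\emptyset$ to $\lambda$ on $[0,t]$ has density $\exp(-\int_0^tk(\lambda_s)\,\d s)$ with respect to its jump times, while the same history read backward has density $\exp(-\int_0^t(k(\lambda_s)-1)\,\d s)$ under erosion.
Summing over histories gives
\begin{align*}
	\P[\lambda_t=\lambda]=e^{-t}\,\P[\text{erosion reaches $\emptyset$ by time $t$}].
\end{align*}
Realize both chains by giving the boxes independent exponential waiting times, each counted from the moment its box becomes available.
The time erosion needs to remove $\lambda$ and the time growth needs to cover $\lambda$ both equal the largest total waiting time along a monotone lattice path in $\lambda$.
The last probability is therefore $\P[\lambda_t\supset\lambda]=\P[\ww(t)\leq f]$.
\end{proof}

\begin{lem}\label{l.wedge.upper}
Let $\ww^1,\ldots,\ww^m$ be independent copies of $\ww$.
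For $t>0$ and closed $\calC\subset\Lip^m$,
\begin{align*}
	\limsup_{N\to\infty}\frac1N\log\P\big[(\ww^1_N(t),\ldots,\ww^m_N(t))\in\calC\big]
	\leq-\inf_{\calC\cap\calF_t^m}\ \sum_{k=1}^mc(\varphi_k).
\end{align*}
\end{lem}
\begin{proof}
The first row and the first column of $\lambda_s$ each grow as a Poisson process of rate one.
Since $3\log3-2>1$, for large $N$ we have $\ww_N(t)=p(0)$ off $(-3t,3t)$ except with probability at most $e^{-Nt}$.
For $\varphi\in\calF_t$, Lemma~\ref{l.reversal} then gives
\begin{align*}
	\P\big[\,|\ww_N(t)-\varphi|<\delta\text{ on }[-3t,3t]\,\big]\leq e^{-Nt}\big(1+|B_N(\varphi,3t,\delta)|\big).
\end{align*}
By \ref{S.count} and \eqref{e.cost}, this is the local upper bound with rate $c(\varphi)$.
For independent copies the bounds multiply.
By \ref{S.tail} the vector concentrates near the compact set $\calF_t^m$, so Remark~\ref{r.cover} applies.
\end{proof}

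\subsection{A one-point lower bound}
Call $(t,x,z)$ \tdef{admissible} if $t>0$, $|x|\leq t$, and $p(t,x)\leq z\leq-|x|$.
Set
\begin{align}\label{e.Phi}
	\Phi(t,x,z):=\int_{-1}^1\big(z-\ell_v(t,x)\big)_+\,\eta''(v)\,\d v.
\end{align}
Since $\ell_v$ is linear, $\Phi$ is convex and positively homogeneous.
The next lemma is the one-point lower bound of \cite{Sep98}, in the localized form that we will need.

\begin{lem}\label{l.wedge.lower}
Let $(t,x,z)$ be admissible and $\e>0$.
The event
\begin{align*}
	A_N:=\big\{\ww_N(t,x)\geq z-\e,\ \text{ and }\ \ww_N(t)=p(0)\text{ off }(-t,t)\big\}
\end{align*}
is decreasing, depends only on the rings in $(0,Nt]\times[-Nt,Nt]$, and satisfies $\liminf_N\frac1N\log\P[A_N]\geq-\Phi(t,x,z)$.
\end{lem}
\begin{proof}
As $\ww_N(t)\leq p(0)$ always holds, $A_N$ imposes only lower bounds on the heights, so it is decreasing.
It requires that the heights at the sites $\pm\lfloor Nt\rfloor$ do not move, and until one of them moves, the rings beyond them have no effect.
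This proves the first two claims.

By admissibility, the concave quadratic $v\mapsto z-\ell_v(t,x)$ is nonnegative at its vertex $-x/t\in[-1,1]$ and nonpositive at $\pm1$.
It therefore equals $\frac t2(\alpha-v)(v-\beta)$ for some $-1\leq\beta\leq\alpha\leq1$.
Set
\begin{align*}
	\varphi(y):=\min\big\{\ell_v(t,y):v\in[-1,\beta]\cup[\alpha,1]\big\}.
\end{align*}
Then $\varphi\in\calF_t$ and $\varphi(x)=z$, and $\varphi'(y)$ is the point of $[-1,\beta]\cup[\alpha,1]$ nearest to $-y/t$.
Substituting $y=-tv$ in \eqref{e.cost} and using the last two expressions in \eqref{e.D} give $c(\varphi)=tD(\alpha,\beta)=\Phi(t,x,z)$.

For $s<t$, consider $\psi(y):=\frac st\varphi(\frac tsy)$, which belongs to $\calF_s$ and has $S(\psi)=\frac stS(\varphi)$.
Take $s$ so close to $t$ that $\psi(x)>z-\e/2$, and then $\delta<\e/2$ so small that $p(s)\geq p(t)+2\delta$ on $[-s,s]$.
For $f\in B_N(\psi,s,\delta)$, the event $\{\ww_N(t)=f\}$ implies $A_N$.
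Moreover, by \ref{S.hydro},
\begin{align*}
	\P[\ww_N(t)\leq f]\geq\P\big[\ww_N(t)\leq p(t)+\delta\text{ on }[-s,s]\big]\longrightarrow1.
\end{align*}
Lemma~\ref{l.reversal} yields $\P[A_N]\geq\frac12e^{-Nt}|B_N(\psi,s,\delta)|$ for large $N$.
Apply \ref{S.count} and let $s\uparrow t$.
\end{proof}

\section{Upper bound: independent wedges and cheapest covers}\label{s.upper}

\subsection{Independent wedges}

\begin{lem}\label{l.indep}
Let $\hh^1,\ldots,\hh^n$ be independent TASEPs whose initial heights differ by even integers at every site, and set $H:=\max_k\hh^k$.
On the same probability space there is a TASEP $\hh$ with $\hh(0)=H(0)$ and $\hh(t)\leq H(t)$ for all $t$.
\end{lem}
\begin{proof}
Let $\kappa(t,x)$ be the smallest $k$ with $\hh^k(t^-,x)=H(t^-,x)$.
Let the clock of $\hh$ at $x$ ring at time $t$ exactly when the clock of $\hh^{\kappa(t,x)}$ at $x$ does.
Since $\kappa$ is predictable, these clocks have intensity one and no common rings, so they are independent Poisson clocks by \ref{S.poisson}.

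Up to any fixed time, the sites at which none of the $n$ clocks has rung cut $\Z$ into finite blocks.
It thus suffices to check that a single ring, at $(t,x)$, preserves $\hh\leq H$.
If the ring belongs to an index other than $\kappa(t,x)$, neither $\hh$ nor $H$ changes.
Otherwise, by \eqref{e.rule} and because $H(t)$ is $1$-Lipschitz,
\begin{equation*}
	\hh(t,x)=\max_\pm\hh(t,x\pm1)-1\leq\max_\pm H(t,x\pm1)-1\leq H(t,x).\qedhere
\end{equation*}
\end{proof}

\subsection{Cheapest covers}
Fix $t>0$, $g\in\Lip$, a set $X\subset[-r,r]$ of $m$ points, and $a:X\to\R$ with $a\leq g$ on $X$.
A \tdef{cover} is a finite family of caps with $\max_kF_k\geq a$ on $X$.
The caps of shape $p(0)$ with apexes in $X$ form a cover.
Let $K$ be the infimum of the total cost over all covers.

Apexes beyond $R:=r+t$ play no role, because for any $f\in\Lip$,
\begin{align}\label{e.far}
	f(y)-|x-y|\leq f(\pm R)+p(t,x\mp R)\qquad\text{when }x\in X\text{ and }\pm y\geq R.
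\end{align}

\begin{lem}\label{l.cover}
\begin{enumerate}[leftmargin=20pt,label=(\alph*)]
\item[]
\item\label{l.cover.exist}
There is a cover of cost $K$ that has distinct apexes and satisfies $\max_kF_k\geq\HLf_tg$ on $X$.
\item\label{l.cover.touch}
Each cap $F$ in a cover of cost $K$ is piecewise quadratic.
Unless it is free, it satisfies $F(x)=a(x)$ at some $x\in X$ within distance $t$ of its apex.
\end{enumerate}
\end{lem}
\begin{proof}
We start with an observation about $\varphi\in\calF_t$.
Call $\xi$ a \emph{bend} if $\varphi(\xi)>p(t,\xi)$ and $\varphi$ is not affine on any neighborhood of $\xi$.
Every component of $\{\varphi>p(t)\}\subset(-t,t)$ contains a bend, since a chord of the concave function $p(t)$ cannot lie above it.
Replacing $\varphi$ by a sufficiently short chord around a bend keeps it in $\calF_t$ and strictly lowers its cost, by the strict convexity of $\eta$.
In particular, the minimum of $c$ on $\calF_t$ is attained at $p(t)$, so $c\geq0$.

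\ref{l.cover.exist}
Since $c\geq0$, and by \eqref{e.far}, it suffices to consider covers by $m$ caps with apexes in $[-R,R]$.
These form a compact set, so the infimum is attained.
Add free caps to a minimizer to achieve $\max_kF_k\geq\HLf_tg$ on $X$.
Then replace any two caps that share an apex by their maximum.
This does not raise the cost, because $c(\varphi\vee\psi)+c(\varphi\wedge\psi)=c(\varphi)+c(\psi)$.

\ref{l.cover.touch}
Each bend of $F$ must occur at a point $x\in X$ with $F(x)=a(x)$, for otherwise a short chord would give a cheaper cover.
Hence the shape of $F$ exceeds $p(t)$ on finitely many intervals, is piecewise affine on each, and each of them contains such a bend.
\end{proof}

Let $\{F_k\}$ be a cover as in Lemma~\ref{l.cover}\ref{l.cover.exist}, and set $a':=\max_kF_k|_X$.
Any family of caps whose maximum equals $a'$ on $X$ is also a cover, and hence costs at least $K$.
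Consequently, when $g$ is piecewise quadratic, \emph{the cover $\{F_k\}$ defines a single-layer elementary solution}, with data $(g,X,a')$.

\begin{lem}\label{l.onestep}
Uniformly over initial profiles with $\hh_N(0)\leq g$ on $[-R,R]$,
\begin{align*}
	\P[\hh_N(t)\geq a\text{ on }X]\leq e^{-NK+o(N)}.
\end{align*}
\end{lem}
\begin{proof}
The function $\hh_N(0)$ is the maximum of the wedges $\hh_N(0,y)-|\cdot-y|$ over $y\in\frac1N\Z$.
Apply Lemma~\ref{l.indep} with one TASEP for each wedge with $|y|\leq R$, and one more started from the maximum of all the remaining wedges.
Heights decrease in time, so by \eqref{e.far} this last process stays, on $X$, below the maximum of the two free caps with apexes $\pm R$.

Let $\calC$ be the set of $(\varphi_1,\ldots,\varphi_m)\in\Lip^m$ for which there exist $y_1,\ldots,y_m\in[-R,R]$ such that the maximum of the functions $g(y_k)+\varphi_k(\cdot-y_k)$ and of those two free caps is at least $a$ on $X$.
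The set $\calC$ is closed, and $\sum_kc(\varphi_k)\geq K$ on $\calC\cap\calF_t^m$.
If $\hh_N(t)\geq a$ on $X$, then some $m$ distinct wedge processes, recentered at their apexes, form an element of $\calC$ at time $t$.
There are $O(N^m)$ choices of these processes, and Lemma~\ref{l.wedge.upper} bounds the probability for each choice.
\end{proof}

\subsection{The entropy production of elementary solutions}
Recall that two Lipschitz functions have equal gradients almost everywhere on the set where they agree.
In particular, the maximum of two weak solutions is a weak solution.

\begin{lem}\label{l.max}
For weak solutions $h_1$ and $h_2$, we have $\JV(h_1\vee h_2)\leq\JV(h_1)+\JV(h_2)$.
\end{lem}
\begin{proof}
Let $\chi_\e$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[\e,\infty)$.
Set $\chi:=\chi_\e(h_1-h_2)$ and $u_i:=\partial_xh_i$.
By \eqref{e.HJ}, $\partial_t\chi=\frac12(u_1+u_2)\,\partial_x\chi$.
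For a test function $\phi$, the product rule then gives
\begin{align*}
	\langle\mu_{h_1},\chi\phi\rangle+\langle\mu_{h_2},(1-\chi)\phi\rangle
	={}&\iint\Big(-\partial_t\phi\,\big(\chi\eta(u_1)+(1-\chi)\eta(u_2)\big)+\partial_x\phi\,\big(\chi J(u_1)+(1-\chi)J(u_2)\big)\Big)\\
	&+\iint\phi\,\chi_\e'(h_1-h_2)\,(u_1-u_2)\,D(u_1,u_2).
\end{align*}
The left side is at most $\JV(h_1)+\JV(h_2)$, and the second integral is nonnegative.
As $\e\to0$, the first integral tends to $\langle\mu_{h_1\vee h_2},\phi\rangle$.
\end{proof}

\begin{lem}\label{l.elem}
The function \eqref{e.elem} satisfies $h(0)=g$ and $h(t)=\max\{\HLf_tg,\max_kF_k\}$.
Every $h\in\Elem$ is a regulated weak solution, and $\JV(h)$ is at most the total cost of the caps in all its layers.
\end{lem}
\begin{proof}
\step{Step 1: one cap.}
Let $\varphi\in\calF_t$ and $G(s,x):=\HLb_{t-s}\varphi(x)=\inf_z\{\varphi(z)-p(t-s,z-x)\}$.
Superadditivity of $p$ gives $G(s)\geq p(s)$, and letting $z\to\pm\infty$ gives $G(s)\leq p(0)$.
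Thus $G(0)=p(0)$ and $G(t)=\varphi$, which proves the first assertion, and $G(s,x)=-|x|$ for $|x|\geq s$.

Apply \ref{S.entropy} to $-\varphi$.
Since $\eta$ is even and $J$ is odd, we find that $G$ is a weak solution, that $\mu_G\geq0$, and that $\partial_xG(s)$ is continuous in $L^1_{\mathrm{loc}}$.
Hence $\JV(G)$ is the total mass of $\mu_G$.
Testing against $\psi(s)\zeta(x)$, with $\zeta=1$ on $[-t,t]$ and $\psi\uparrow\mathbf 1_{(0,t)}$, gives
\begin{align*}
	\JV(G)=S(G(0))-S(G(t))+t\,\big(J(1)-J(-1)\big)=t-S(\varphi)=c(\varphi).
\end{align*}

\step{Step 2: one layer.}
By Step~1, \ref{S.entropy}, and Lemma~\ref{l.max}, the function \eqref{e.elem} is a weak solution with $\JV(h)\leq\sum_kc(\varphi_k)$.
Its slope $u(s)$ is continuous in $L^1_{\mathrm{loc}}$ for $s\in[0,t]$, because this property passes to the maximum of two functions.
Indeed, as $s'\to s$, the larger function is eventually the same one at each point where the two differ at time $s$, and their slopes at time $s$ agree at almost every other point.

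For $0<s<t$, the function $p(s,x)+x^2/(2s)$ is convex in $x$.
Hence $\HLf_sg$ is semiconvex and each $\HLb_{t-s}\varphi_k$ is semiconcave.
Differences of convex functions are closed under maxima, since $(A-B)\vee(A'-B')=(A+B')\vee(A'+B)-(B+B')$.
So $u(s)$ is a difference of monotone functions, and $h$ is regulated.

\step{Step 3: several layers.}
Let $t_i$ be the junction times, and set $\zeta_\e(s):=\min\{1,\min_i|s-t_i|/\e\}$.
For a test function $\phi$, the product $\zeta_\e\phi$ is a sum of test functions, one for each layer.
Since $u(s)$ is continuous in $L^1_{\mathrm{loc}}$ across each $t_i$, we have $\langle\mu_h,\zeta_\e\phi\rangle\to\langle\mu_h,\phi\rangle$ as $\e\to0$.
The bounds of Step~2 therefore add up.
\end{proof}

\subsection{Proof of Proposition~\ref{p.upper}}
Fix $h\in\calK$ and $n\geq1$.
Set $\tau:=T/n$, $t_i:=i\tau$, $\e:=n^{-2}$, and $r_i:=n+T-t_i$.
Choose finite sets $X_i\subset[-r_i,r_i]$ such that every point of $[-r_i,r_i]$ is within $\e/2$ of $X_i$.

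\step{Step 1: constructing an elementary solution.}
Let $g_0:=\max_{y\in X_0}\{h(0,y)-|\cdot-y|\}$.
We construct piecewise quadratic $g_1,\ldots,g_n\in\Lip$ so that
\begin{align}\label{e.sandwich}
	g_i\geq h(t_i)-(3i+1)\e\ \ \text{ on }[-r_i,r_i],
	\qquad
	g_i\leq h(t_i)+4\tau\ \ \text{ on }\R.
\end{align}
Both bounds hold for $i=0$.
Given $g_{i-1}$, set $a_i:=h(t_i)-3i\e$ on $X_i$.
Since $h$ decreases in time, $a_i\leq g_{i-1}$ on $X_i$.
Apply Lemma~\ref{l.cover}\ref{l.cover.exist} with $(t,g,X,a)=(\tau,g_{i-1},X_i,a_i)$.
Let $\{F_k\}$ be the resulting cover and $K_i$ its cost.
The corresponding single-layer elementary solution runs from $g_{i-1}$ to
\begin{align*}
	g_i:=\max\big\{\HLf_\tau g_{i-1},\ \max_kF_k\big\}.
\end{align*}
This function is piecewise quadratic.
For the caps, this is Lemma~\ref{l.cover}\ref{l.cover.touch}.
For $\HLf_\tau g_{i-1}(x)=\max_y\{g_{i-1}(y)-\frac\tau2-\frac{(x-y)^2}{2\tau}\}$, maximize over each piece of $g_{i-1}$ separately.

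The first bound in \eqref{e.sandwich} follows from $g_i\geq a_i$ on $X_i$.
For the second, \eqref{e.HLc} gives
\begin{align*}
	\HLf_\tau g_{i-1}\leq\HLf_\tau h(t_{i-1})+4\tau\leq h(t_i)+4\tau.
\end{align*}
If a cap $F_k$ exceeds $\HLf_\tau g_{i-1}$ at a point $z$, then it is not free, and $z$ is within $\tau$ of its apex.
By Lemma~\ref{l.cover}\ref{l.cover.touch}, there is $x\in X_i$ with $|x-z|\leq2\tau$ and $F_k(x)=a_i(x)\leq h(t_i,x)$.
Hence $F_k(z)\leq h(t_i,z)+4\tau$, which completes the induction.

Joining the layers gives $h^n\in\Elem$ with $h^n(t_i)=g_i$.
Both $h^n$ and $h$ are $\frac12$-Lipschitz in time, so \eqref{e.sandwich} yields $\norm{h^n-h}_n\leq5\tau+(3n+1)\e$.
Thus $h^n\to h$ in $\Dsp$ as $n\to\infty$.

\step{Step 2: bounding the probability.}
Let $\calO_n:=\{f\in\Dsp:\norm{f-h}_{n+T}<\e\}$.
On the event $\{\hh_N\in\calO_n\}$, by \eqref{e.sandwich},
\begin{align*}
	\hh_N(t_{i-1})-(3i-1)\e\leq g_{i-1}\ \text{ on }[-r_{i-1},r_{i-1}],
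	\qquad
	\hh_N(t_i)-(3i-1)\e\geq a_i\ \text{ on }X_i.
\end{align*}
As $r_{i-1}=r_i+\tau$, Lemma~\ref{l.onestep} applies to the TASEP $\hh_N-(3i-1)\e$ on $[t_{i-1},t_i]$.
The Markov property and Lemma~\ref{l.elem} give
\begin{align*}
	\limsup_{N\to\infty}\frac1N\log\P[\hh_N\in\calO_n]\leq-\sum_{i=1}^nK_i\leq-\JV(h^n).
\end{align*}
Finally, $\liminf_n\JV(h^n)\geq\Rate(h)$ by the definition of $\Rate$.
\qed

\section{Lower bound: characteristics and conditioning}\label{s.lower}

\subsection{Backward characteristics}
Fix a regulated weak solution $h$.
For almost every $s$, the limits $u_\pm(s,y)$ are the one-sided derivatives of $h(s)$, so they are jointly measurable.
Along a Lipschitz curve $\gamma$, we abbreviate $u_\pm:=u_\pm(s,\gamma(s))$.
We have
\begin{align}\label{e.trace}
	\tfrac{\d}{\d s}h(s,\gamma(s))=\ell_{u_-}(1,\dot\gamma)=\ell_{u_+}(1,\dot\gamma)\qquad\text{for almost every }s.
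\end{align}
To see this, note that by the theorems of Rademacher and Fubini, the chain rule and \eqref{e.HJ} hold almost everywhere along $\gamma+\xi$, for almost every $\xi\in\R$.
For such $\xi$, the increments of $h$ along $\gamma+\xi$ are the integrals of $\ell_{u(s,\gamma(s)+\xi)}(1,\dot\gamma(s))$.
Let $\xi\to0^\pm$ and use dominated convergence.

Call $\gamma$ a \tdef{characteristic} if $u_-\geq u_+$ and $\dot\gamma=-\frac12(u_-+u_+)$ for almost every $s$.
Such a curve is $1$-Lipschitz.
It may follow non-entropic shocks, but not entropic ones.

\begin{lem}\label{l.char}
For every $(t,x)\in(0,T]\times\R$, there is a characteristic $\gamma:[0,t]\to\R$ with $\gamma(t)=x$.
\end{lem}
\begin{proof}
Set $b(s,y):=-\min\{u_-(s,y),u_+(s,y)\}\in[-1,1]$.
For almost every $s$, we have $b(s,y')\to-u_\pm(s,y)$ as $y'\to y^\pm$, so $b(s,\cdot)$ is upper semicontinuous.
Let $\Gamma$ be the set of Lipschitz curves on $[0,t]$ with $\gamma(t)=x$ and
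\begin{align*}
	-1\leq\dot\gamma(s)\leq b(s,\gamma(s))\qquad\text{for almost every }s.
\end{align*}
This set contains the line of velocity $-1$ and is closed under pairwise minima.
By Fatou's lemma it is closed under uniform limits, and hence compact.
A minimizer $\gamma$ of $\int_0^t\gamma$ over $\Gamma$ is therefore the pointwise least element of $\Gamma$.

We claim that $\dot\gamma\geq-u_-$ almost everywhere.
If not, there are $\kappa>0$ and a set $E$ of positive measure such that
\begin{align*}
	\dot\gamma(s)+\kappa\leq b(s,y)\qquad\text{for }s\in E\text{ and }\gamma(s)-\kappa<y<\gamma(s).
\end{align*}
Let $s_0\in(0,t)$ be a density point of $E$, and take $0<s_1<s_0$.
Define $\tilde\gamma$ to equal $\gamma$ on $[s_0,t]$, to have velocity $\dot\gamma+\kappa$ on $E\cap[s_1,s_0]$, and to have velocity $-1$ on the rest of $[0,s_0]$.
For $s\in[s_1,s_0)$,
\begin{align*}
	\gamma(s)-\tilde\gamma(s)=\kappa\,|E\cap[s,s_0]|-\int_{[s,s_0]\setminus E}(1+\dot\gamma)=(\kappa+o(1))(s_0-s)\qquad\text{as }s\uparrow s_0.
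\end{align*}
If $s_1$ is close enough to $s_0$, this difference lies in $(0,\kappa)$ throughout $[s_1,s_0)$.
Then $\tilde\gamma\in\Gamma$, which contradicts the minimality of $\gamma$ and proves the claim.

We now have $-u_-\leq\dot\gamma\leq-\min\{u_-,u_+\}$ almost everywhere.
Where $u_-=u_+$, this is the required velocity.
Where $u_-\neq u_+$, the second equality in \eqref{e.trace} gives $\dot\gamma=-\frac12(u_-+u_+)$, and then $\dot\gamma\geq-u_-$ gives $u_-\geq u_+$.
\end{proof}

\begin{lem}\label{l.arcs}
Let $\gamma_j:[\sigma_j,s_j]\to\R$ be finitely many characteristics whose graphs over the open intervals $(\sigma_j,s_j)$ are disjoint.
Cut them into finitely many arcs $e$, and let $\Delta_e\in\R^3$ be the increment of $(s,\gamma_j(s),h(s,\gamma_j(s)))$ along $e$.
Then each $\Delta_e$ is admissible, and $\sum_e\Phi(\Delta_e)\leq\JV(h)$.
\end{lem}
\begin{proof}
Along a characteristic, write $z(s):=h(s,\gamma(s))$.
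By \eqref{e.trace}, for almost every $s$ and all $v$,
\begin{align*}
	\dot z-\ell_v(1,\dot\gamma)=\tfrac12(u_--v)(v-u_+).
\end{align*}
Taking $v=\pm1$ gives $\dot z\leq-|\dot\gamma|$.
Together with $|\dot\gamma|\leq1$ and \eqref{e.HLc}, this shows that $\Delta_e$ is admissible.
By \eqref{e.D} and \eqref{e.Phi}, the same identity gives $\Phi(1,\dot\gamma,\dot z)=D(u_-,u_+)$.
Jensen's inequality then yields
\begin{align*}
	\sum_e\Phi(\Delta_e)\leq\sum_j\int_{\sigma_j}^{s_j}D(u_-,u_+)\,\d s.
\end{align*}

To bound the right side, take $\psi_j\in C_c^\infty(\sigma_j,s_j)$ with values in $[0,1]$, and set
\begin{align*}
	\phi_\rho(s,y):=\sum_j\psi_j(s)\,\big(1-|y-\gamma_j(s)|/\rho\big)_+.
\end{align*}
For small $\rho$ the summands have disjoint supports, so $\phi_\rho$ is a test function.
By dominated convergence,
\begin{align*}
	\JV(h)\geq\lim_{\rho\to0}\langle\mu_h,\phi_\rho\rangle
	=\sum_j\int\psi_j\,\Big(\dot\gamma_j\big(\eta(u_-)-\eta(u_+)\big)+J(u_-)-J(u_+)\Big)\,\d s
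	=\sum_j\int\psi_j\,D(u_-,u_+)\,\d s.
\end{align*}
Let each $\psi_j$ increase to $1$.
\end{proof}

\subsection{Proof of Proposition~\ref{p.lower}}
Assume $\JV(h)<\infty$, and set $\tau:=\theta/10$.

\step{Step 1: a forest of characteristics.}
Choose a finite set $Z\subset(0,T]\times[-r,r]$ such that every $(s,y)\in[0,T]\times[-r,r]$ has some $(s',y')\in Z$ with $0\leq s'-s\leq\tau$ and $|y-y'|\leq\tau$.
Go through the points of $Z$ one at a time.
From each point not already on a curve, follow a characteristic given by Lemma~\ref{l.char} backward in time, until it meets an earlier curve or reaches time $0$.
Choose a partition $0=t_0<\cdots<t_n=T$ of mesh at most $\tau$ that contains the times of the points of $Z$ and of the endpoints of the curves.

The partition cuts the curves into arcs.
An arc $e$ of the $i$-th time step runs from its \emph{bottom} $(t_{i-1},y_e)$ to its \emph{top} $(t_i,x_e)$.
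By construction, every point of $Z$ is a top.
Every bottom is either the top of another arc or lies in $\{0\}\times[-r-T,r+T]$.

Set $\e:=\theta/(2n)$.
Let $A_e$ be the event of Lemma~\ref{l.wedge.lower} for $\Delta_e$ and $\e$, with $\ww$ replaced by $\ww^{Nt_{i-1},\lfloor Ny_e\rfloor}$.
By Lemmas~\ref{l.wedge.lower} and \ref{l.arcs},
\begin{align}\label{e.product}
	\liminf_{N\to\infty}\frac1N\log\prod_e\P[A_e]\geq-\JV(h).
\end{align}

\step{Step 2: conditioning only where needed.}
Set $d_i:=\hh_N(t_i)-h(t_i)$, which is a $2$-Lipschitz function.
Call an arc $e$ of the $i$-th step \tdef{active} if $d_{i-1}(x_e)\leq\tau$.
Define a law $\QQ$ for the clocks one step at a time: given the past up to time $Nt_{i-1}$, the rings in $(Nt_{i-1},Nt_i]$ are Poisson, conditioned on $A_e$ for all active arcs $e$ of that step.
By the Harris inequality, the conditioning event has probability at least the product of $\P[A_e]$ over all arcs of that step.
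Hence, for every event $B$,
\begin{align}\label{e.change}
	\P[B]\geq\QQ[B]\,\prod_e\P[A_e].
\end{align}
In view of \eqref{e.product}, it suffices to prove that $\QQ[\norm{\hh_N-h}_r\leq3\theta]\to1$.
We say that a statement is \emph{likely} if its $\QQ$-probability tends to one.
By \eqref{e.product} and \eqref{e.change}, the complement of a negligible event is likely.

\step{Step 3: the height does not fall below the target.}
We show by induction on $i$ that it is likely that $d_i(x_e)\geq-\theta-2i\e$ for all arcs $e$ of the $i$-th step.
By the induction hypothesis, or by the assumption on $\hh_N(0)$ when $i=1$, it is likely that $d_{i-1}(y_e)\geq-\theta-2(i-1)\e$.
If $e$ is active, then $A_e$ occurs, and \eqref{e.envelope} gives $d_i(x_e)\geq d_{i-1}(y_e)-\e-2/N$.
If $e$ is not active, we use that $\hh_N(t_i,x_e)\geq\hh_N(t_{i-1},x_e)-\tau$ off a negligible event, by \eqref{e.envelope} and \ref{S.tail}.
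Since $h$ decreases in time, this gives $d_i(x_e)\geq d_{i-1}(x_e)-\tau>0$.
The induction is complete.

In particular, it is likely that $\hh_N-h\geq-2\theta$ on $Z$.
Since $\hh_N$ decreases in time, the choice of $Z$ then gives $\hh_N-h\geq-2\theta-\frac52\tau\geq-3\theta$ on $[0,T]\times[-r,r]$.

\step{Step 4: the height does not overshoot.}
Set $r_i:=r+T-t_i$.
We show by induction on $i$ that, for every $\delta>0$, it is likely that $d_i\leq\theta+\delta$ on $[-r_i,r_i]$.
For $i=0$ this is assumed.
For $i\geq1$, by the Lipschitz property, it suffices to treat one fixed $x\in[-r_i,r_i]$.
Condition on the past up to time $Nt_{i-1}$, which determines the active arcs of the $i$-th step.

Suppose first that some active arc has $|x-x_e|\leq4\tau$.
Since $\hh_N$ decreases and $h$ is $\frac12$-Lipschitz in time,
\begin{align*}
	d_i(x)\leq d_{i-1}(x)+\tfrac\tau2\leq d_{i-1}(x_e)+8\tau+\tfrac\tau2<10\tau=\theta.
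\end{align*}

Suppose next that there is no such arc.
Each $A_e$ involves only the clocks within distance $2N\tau+1$ of $Nx_e$.
Hence, for large $N$, the conditioning does not involve the clocks within distance $\frac32N\tau$ of $Nx$.
Replace all the other clocks of this step by fresh Poisson clocks, which produces an unconditioned TASEP.
By \eqref{e.rule}, the replacement can affect $\hh_N(t_i,x)$ only if at least $\frac32N\tau-O(1)$ consecutive retained clocks, on one side of $Nx$, ring in order within time $N\tau$.
This has vanishing probability by the law of large numbers.
By \ref{S.hydro} and \eqref{e.HLc}, with conditional probability tending to one uniformly in the past,
\begin{align*}
	\hh_N(t_i,x)\leq\HLf_{t_i-t_{i-1}}\big(\hh_N(t_{i-1})\big)(x)+\tfrac\delta2
	\leq h(t_i,x)+\max_{|y|\leq r_{i-1}}d_{i-1}(y)+\tfrac\delta2.
\end{align*}
The induction hypothesis, applied with $\delta/2$, completes the induction.

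Take $\delta=\tau$.
For $s\in[t_{i-1},t_i]$ we have $\hh_N(s)-h(s)\leq d_{i-1}+\tau/2$, so it is likely that $\hh_N-h\leq2\theta$ on $[0,T]\times[-r,r]$.
Together with Step~3, this proves the proposition.
\qed

\subsection{Proof of Main Theorem}\label{s.pfmain}
The upper bound follows from Proposition~\ref{p.upper}, Lemma~\ref{l.tight}, and Remark~\ref{r.cover}.

For the lower bound, let $h\in\calO$ have $\Rate(h)<\infty$, so that $h(0)=\hic$.
Choose $r,\theta>0$ such that $\calO$ contains every $f$ with $\norm{f-h}_r\leq4\theta$.
By the definition of $\Rate$, there is $\tilde h\in\Elem$ with $\norm{\tilde h-h}_{r+T}<\theta$ and $\JV(\tilde h)\leq\Rate(h)+\theta$.
It is a regulated weak solution by Lemma~\ref{l.elem}, and $|\hh_N(0)-\tilde h(0)|\leq\theta$ on $[-r-T,r+T]$ for large $N$.
Proposition~\ref{p.lower} applied to $\tilde h$ gives
\begin{align*}
	\liminf_{N\to\infty}\frac1N\log\P[\hh_N\in\calO]\geq-\Rate(h)-\theta.
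\end{align*}
Let $\theta\to0$ and optimize over $h$.
\qed

\begin{proof}[Proof of Corollary~\ref{c.JV}]
Comparing Propositions~\ref{p.upper} and \ref{p.lower} at $h$ gives $\Rate(h)\leq\JV(h)$.
Conversely, let $h^n\in\Elem$ converge to $h$, and set $u^n:=\partial_xh^n$.
Then $u^n\to u$ and $(u^n)^2=1+2\partial_th^n\to1+2\partial_th=u^2$ weakly, so $u^n\to u$ in $L^2_{\mathrm{loc}}$.
Hence $\langle\mu_{h^n},\phi\rangle\to\langle\mu_h,\phi\rangle$ for every test function $\phi$, and $\liminf_n\JV(h^n)\geq\JV(h)$.
\end{proof}

\appendix
\section{Concentration near the Hopf--Lax space}\label{s.a}

We first translate \ref{S.tail} into the language of \cite{Joh00}.
Let $L(m,n)$ be the time at which the box $(m,n)$ joins the Young diagram of $\ww$.
For $\alpha,\beta,\delta>0$, the event $\{L(\lfloor N\alpha\rfloor,\lfloor N\beta\rfloor)\leq N((\sqrt\alpha+\sqrt\beta)^2-\delta)\}$ is negligible by \cite[Theorem~1.6]{Joh00}.
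Set $b:=\frac\e2-p(t,x)>|x|$, $\alpha:=\frac12(b+x)$, and $\beta:=\frac12(b-x)$.
For large $N$, the event in \ref{S.tail} implies $L(\lfloor N\alpha\rfloor,\lfloor N\beta\rfloor)\leq Nt$, whereas $(\sqrt\alpha+\sqrt\beta)^2=b+\sqrt{b^2-x^2}>t$.

\begin{proof}[Proof of Lemma~\ref{l.tight}]
Enumerate the inequalities
\begin{align}\label{e.list}
	f(t,x)\geq f(s,y)+p(t-s,x-y)-\e,
\end{align}
where $0\leq s<t\leq T$, $\e>0$, and $s/T,t/T,x,y,\e$ are rational.
By \eqref{e.envelope} and \ref{S.tail}, each of them holds for $f=\hh_N$ off a negligible event.
It therefore suffices to find $m$ with the following property: every $f\in\Dsp$ that is nonincreasing in time, has $\dist(f(0),\hic)\leq1/m$, and satisfies the first $m$ inequalities lies within $\delta$ of $\calK$.

Suppose that there is a counterexample $f_m$ for every $m$.
These functions are bounded at each point $(t,x)$ with $t/T$ and $x$ rational, so a subsequence converges at all such points.
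The limit is $1$-Lipschitz in space and nonincreasing in time.
It satisfies \eqref{e.list} with $\e=0$, and so is $\frac12$-Lipschitz in time.
Hence it extends to an element $h$ of $\calK$.
Since the $f_m$ are monotone in time and $1$-Lipschitz in space, and $h$ is continuous, the subsequence converges to $h$ uniformly on compact sets.
This contradicts the choice of the $f_m$.
\end{proof}

\end{document}
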